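\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{N-1}}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\title{Axial symmetry and dipole asymptotics of zero-mass solutions\\ to the porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider compactly supported, sign-changing solutions of the porous medium equation in $\R^N$ with zero mass and nonzero first moment. For $N=1$, Kamin and V\'azquez proved in 1991 that they converge to the self-similar dipole solution. We prove this convergence, with an algebraic rate, for every exponent $m>1$ in all dimensions $N\geq N_0(m)$, with no symmetry or smallness condition on the data. In the same range, the dipole solution is unique among solutions of arbitrary sign and shape with the same size. In every dimension $N\geq2$, all rescaled limit profiles are axially symmetric about the first moment and monotone in the polar angle.
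\end{abstract}

\section{Introduction}

This paper concerns the large time behavior of sign-changing solutions of
\begin{equation}\label{pme}
\begin{aligned}
u_t&=\Delta\phi(u) &&\text{in }\R^N\times(0,\infty),\\
u(\cdot,0)&=u_0 &&\text{in }\R^N,
\end{aligned}
\end{equation}
where $\phi(u):=|u|^{m-1}u$, $m>1$, and $N\geq2$. The mass and the first moment of $u$ are conserved. If the mass is not zero, then $u$ approaches a Barenblatt solution \cite{FK,V}. We treat the complementary case and assume the following.
\begin{itemize}
\item[$(U_0)$] \emph{(Zero mass)} $u_0\in L^1(\R^N)$ has compact support and $\int u_0\,dx=0$.
\item[$(U_1)$] \emph{(Nonzero moment)} $p:=\int x\,u_0\,dx\neq0$.
\end{itemize}
Both the equation and $p$ are preserved by the scaling
\begin{equation}\label{scaling}
u_\lambda(x,t):=\lambda^{N+1}u(\lambda x,\lambda^{\kappa}t),\qquad \kappa:=(N+1)(m-1)+2 .
\end{equation}
We set $\beta:=1/\kappa$ and $\alpha:=(N+1)\beta$, and we define the set of limit profiles
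\[
\omega(u):=\{F\::\: t_k^\alpha u(t_k^\beta\,\cdot\,,t_k)\to F\text{ uniformly in $\R^N$ for some }t_k\to\infty\}.
\]
The natural candidate for the limit is the \emph{dipole solution} $D_p(x,t)=t^{-\alpha}D_p(t^{-\beta}x,1)$. It has compact support in $x$, takes the initial value $-p\cdot\nabla\delta$, is odd with respect to the hyperplane $\{p\cdot x=0\}$, and is nonnegative where $p\cdot x>0$. It was found by Barenblatt and Zel'dovich \cite{BZ} for $N=1$ and constructed by Hulshof and V\'azquez \cite{HV} for $N\geq2$.

For $N=1$, Kamin and V\'azquez \cite{KV} showed that $(U_0)$ and $(U_1)$ imply convergence to $D_p$; see \cite{CQW} for a refinement on the half-line. Their proof uses that a primitive of $u$ solves a $p$-Laplacian equation, and this is special to the line. As far as we know, for $N\geq2$ the problem has remained open outside the class of odd solutions. Our first theorem solves it in high dimensions.

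\begin{theo}\label{thm1}
For every $m>1$ there is $N_0=N_0(m)$ with the following property. If $N\geq N_0$ and $u$ solves \eqref{pme} under $(U_0)$ and $(U_1)$, then there are $C>0$ and $\gamma=\gamma(m,N)>0$ such that
\[
t^\alpha\|u(\cdot,t)-D_p(\cdot,t)\|_{L^\infty(\R^N)}\leq C\,t^{-\gamma}\qquad\text{for all }t\geq1 .
\]
\end{theo}

Our second theorem has no restriction on the dimension. A function $F$ is \emph{foliated Schwarz symmetric with respect to $p$} if $F(x)\geq F(x')$ whenever $|x|=|x'|$ and $p\cdot x\geq p\cdot x'$. Equivalently, $F$ depends only on $|x|$ and on the angle between $x$ and $p$, and it is nonincreasing in this angle.

\begin{theo}\label{thm2}
Let $m>1$ and $N\geq2$, and let $u$ solve \eqref{pme} under $(U_0)$ and $(U_1)$. Then the family $\{t^\alpha u(t^\beta\,\cdot\,,t):t\geq1\}$ is relatively compact in the supremum norm. Every $F\in\omega(u)$ has compact support, zero mass and first moment $p$, and is foliated Schwarz symmetric with respect to $p$.
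\end{theo}

We do not prove convergence for $2\leq N<N_0(m)$, and the value of $N_0$ given by our argument is very large. In view of Corollary~\ref{dipole} below, the only missing point in those dimensions is the oddness of the limit profiles.

\subsection*{Main results}

Both theorems are tied to rigidity properties of solutions that emanate from a point. Let $p\in\R^N$ and let $J\subset(0,\infty)$ be an interval. We call a continuous distributional solution $U$ of $U_t=\Delta\phi(U)$ in $\R^N\times J$ \emph{admissible with moment $p$} if there is $A>0$ such that the following holds for all $t\in J$.
\begin{itemize}
\item[$(S_0)$] \emph{(Moments)} $\int U(x,t)\,dx=0$ and $\int x\,U(x,t)\,dx=p$.
\item[$(S_1)$] \emph{(Size)} $|U(x,t)|\leq At^{-\alpha}$, and $U(x,t)=0$ if $|x|\geq At^\beta$.
\end{itemize}
Let $\cS_p$ be the set of such solutions with $J=(0,\infty)$. Its elements are not required to be self-similar or symmetric. The \emph{potential} of $U$ is $H:=E*U$, where $E$ is the fundamental solution of $-\Delta$. For $e\in\Sph$ we write $\Sigma(e):=\{x\cdot e>0\}$ and $\sigma_e(x):=x-2(x\cdot e)e$.

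\begin{theo}\label{order}
Let $m>1$, $N\geq2$, $e\in\Sph$, and let $U_i\in\cS_{p_i}$ have potentials $H_i$, $i=1,2$. Assume that $p_1-p_2$ is a nonnegative multiple of $e$ and that $H_1=H_2$ on $\partial\Sigma(e)\times(0,\infty)$. Then $U_1\geq U_2$ in $\Sigma(e)\times(0,\infty)$.
\end{theo}

\begin{theo}\label{unique}
Let $m>1$, $N\geq N_0(m)$, and $p\neq0$. Then $\cS_p=\{D_p\}$.
\end{theo}

All proofs are carried out for the potential, which solves the dual porous medium equation. This device was used by Pierre \cite{P} and by Bernis, Hulshof and V\'azquez \cite{BHV}. Reflection arguments are classical for nonnegative solutions of \eqref{pme}, see \cite{CVW}. The description of foliated Schwarz symmetry by reflection inequalities goes back to \cite{B}. As in \cite{SW,FSW}, which treat sign-changing solutions of semilinear equations, we obtain these inequalities from a linear problem in a half-space for the difference between a solution and its mirror image. In those papers one inequality is assumed at the initial time. Here the conserved moment supplies it, through the far field of the potential.

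Oddness is harder to obtain than axial symmetry. The even part of the potential does not vanish on a hyperplane, so it needs a positive barrier in the whole space. Its decay is not dictated by a conservation law: already for radial solutions of zero mass the similarity exponents are anomalous \cite{H,BHV}. Moreover, the diffusivity of $D_p$ vanishes on the nodal hyperplane and at the free boundary, and $D_p$ is not explicit. We use a barrier with two pieces. In a shell that contains the free boundary it is superharmonic and increasing in time, so it is a supersolution for \emph{every} diffusivity. Further inside, we prove a lower bound for $|D_p|$ and absorb the degeneracy on the hyperplane by a cusp in the gradient. The two regions overlap when $N$ is large.

\subsubsection*{Organization of the paper}

Section~\ref{aux} contains the dual equation, two maximum principles, a calculus for barriers, and the decay estimates. Theorems~\ref{order} and~\ref{thm2} are proved in Section~\ref{sym}, and Theorems~\ref{thm1} and~\ref{unique} in Section~\ref{high}. In Section~\ref{ex} we give an example concerning the rates.

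\section{Auxiliary lemmas}\label{aux}

Throughout, $r:=|x|$ and $\Sigma_1:=\Sigma(e_1)$. We use the following known facts about \eqref{pme}.
\begin{enumerate}
\item[(a)] For compactly supported $u_0\in L^1(\R^N)$ there is a unique weak solution in $C([0,\infty);L^1(\R^N))$. It is continuous for $t>0$ and bounded for $t\geq1$, its support is bounded on bounded time intervals, and its mass and first moment are constant \cite[Chapters 7 and 9]{V}.
\item[(b)] If this solution vanishes outside a ball of radius $R$ during $[s,t]$, then
$|u(\cdot,t)|\leq C(m,N)\,(R^2/(t-s))^{1/(m-1)}$. This is the universal bound for the Dirichlet problem \cite[Chapter 5]{V}.
\item[(c)] Bounded weak solutions, of any sign, are locally H\"older continuous. The exponent depends only on $m$ and $N$, and the H\"older norm on a compact set is controlled by the bound on a neighborhood of that set \cite{L}.
\end{enumerate}

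\subsection{The dual equation}

In Sections~\ref{aux} and~\ref{high}, a \emph{solution} is a continuous distributional solution $u$ in $\R^N\times[1,\infty)$ with zero mass whose support is bounded on bounded time intervals. Let $h$ be its potential and $h^0:=h(\cdot,1)$. Convolving $u(t)-u(s)=\Delta\int_s^t\phi(u)$ with $E$, we obtain
\begin{equation}\label{dual}
h_t=-\phi(u)=\phi(\Delta h).
\end{equation}
Here $h_t$ and the distribution $\Delta h$ are continuous functions. If $p$ is the first moment, a Taylor expansion of $E$ gives
\begin{equation}\label{far}
|h^0(x)-P(x)|\leq B\,r^{-N}\quad\text{for }x\neq0,\qquad P(x):=\frac{p\cdot x}{|\Sph|\,r^N},
\end{equation}
where $B$ depends only on $N$ and on bounds for the size and the support of $u(\cdot,1)$.

Equation \eqref{dual} also holds for $U\in\cS_p$. If $r\geq At^\beta$, it shows that $H(x,t)=H(x,s)$ for all $s<t$, and $H(x,s)=P(x)+O(s^\beta)$ as $s\to0$. Using also that $|\nabla E|\leq Cr^{1-N}$, we get
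\begin{equation}\label{Hbounds}
H(x,t)=P(x)\quad\text{if }r\geq At^\beta,\qquad |\nabla H|\leq Ct^{-N\beta}\quad\text{everywhere}.
\end{equation}

The difference $Z$ of the potentials of two solutions $u_1,u_2$ satisfies
\begin{equation}\label{lin}
Z_t=a\,\Delta Z,\qquad a:=\int_0^1\phi'(su_1+(1-s)u_2)\,ds,\qquad
\tfrac12M^{m-1}\leq a\leq mM^{m-1},
\end{equation}
where $M:=\max\{|u_1|,|u_2|\}$. To check the lower bound, assume that $u_1=M>0$. Then $a\geq M^{m-1}$ if $u_2\geq0$, and $a=(M^m+|u_2|^m)/(M+|u_2|)$ if $u_2<0$.

\subsection{Maximum principles}

We say that $\varphi$ \emph{touches $w$ from above} at $(x_0,t_0)$ if $w-\varphi$ has a local maximum there relative to $\{t\leq t_0\}$. If $\varphi\in C^{2,1}$ and $w$, $w_t$, $\Delta w$ are continuous near this point, then
\begin{equation}\label{touch}
\varphi_t\leq w_t\quad\text{and}\quad\Delta w\leq\Delta\varphi\qquad\text{at }(x_0,t_0),
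\end{equation}
because a strictly subharmonic function has no local maximum.

\begin{lemma}\label{comp}
Let $w$ be continuous in $\R^N\times[t_0,\infty)$ and tend to zero as $r\to\infty$, locally uniformly in $t$. Let $\psi$ be lower semicontinuous with values in $[0,\infty]$, and let $w\leq\psi$ at time $t_0$. Let $\mathcal F(x,t,\cdot)$ be nondecreasing. Assume that, at every point $(x,t)$ with $t>t_0$ and $w>\psi$, the functions $w_t$ and $\Delta w$ are continuous nearby, $w_t=\mathcal F(x,t,\Delta w)$, and there is a continuous $\varphi$, with $\varphi\geq\psi$ nearby and $\varphi=\psi$ at the point, such that either
\begin{enumerate}
\item[(i)] $\varphi\in C^{2,1}$ and $\varphi_t\geq\mathcal F(x,t,\Delta\varphi)$ at the point, or
\item[(ii)] $(w-\varphi)(\cdot,t)$ is strictly subharmonic near $x$.
\end{enumerate}
Then $w\leq\psi$.
\end{lemma}

\begin{proof}
Otherwise $w-\psi-\delta(t-t_0)$ attains a positive maximum in $\R^N\times[t_0,T]$ for some $T$ and $\delta>0$. At that point $\varphi+\delta t$ touches $w$ from above. This excludes (ii), and \eqref{touch} yields $\varphi_t+\delta\leq\mathcal F(x,t,\Delta\varphi)$, which excludes (i).
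\end{proof}

The next lemma allows a singularity of dipole strength at the corner $(0,0)$. No lower bound on the diffusivity is needed.

\begin{lemma}\label{liouville}
Let $w\geq0$ be continuous in $\overline{\Sigma_1}\times(0,\infty)$, and assume that, for some $C>0$,
\begin{enumerate}
\item[(i)] $w\leq Cx_1t^{-N\beta}$, and $w=0$ if $r\geq Ct^\beta$;
\item[(ii)] $\varphi_t\leq Ct^{2\beta-1}(\Delta\varphi)^+$ at every point where $w>0$ and $\varphi\in C^{2,1}$ touches $w$ from above.
\end{enumerate}
Then $w\equiv0$.
\end{lemma}

\begin{proof}
The function $G:=x_1r^{-N}$ is harmonic in $\Sigma_1$, and $S:=\sup w/G\leq C^{N+1}$ by (i). Assume that $S>0$, and define $r_0\in(0,C)$ by $Cr_0^N=S/2$. Then $w(\cdot,1)\leq SG/2$ unless $r_0\leq r\leq C$. The hypotheses and $S$ are invariant under $w\mapsto\lambda^{N-1}w(\lambda x,\lambda^\kappa t)$. We therefore reach a contradiction if we show that
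\begin{equation}\label{improve}
w(\cdot,1)\leq(1-c)SG\qquad\text{for }r_0\leq r\leq C,
\end{equation}
with $c>0$ depending only on $m$, $N$, $C$ and $r_0$.

Let $b(r):=(r-r_0/2)(2C-r)/C^2$ and $\chi:=(b^+)^3\leq1$. Where $b>0$,
\[
\frac{\Delta(G\chi)}{G}=\chi''-\frac{N-1}{r}\chi'=b\Big(6(b')^2+3bb''-\frac{3(N-1)}{r}bb'\Big).
\]
This is nonnegative near the two zeros of $b$, so $\Delta(G\chi)\geq-C_1G\chi$ for some $C_1>0$. Define $t_0<1$ by $Ct_0^\beta=r_0/2$, and let
\[
\psi:=SG\big(1-e^{-\Lambda(t-t_0)}\chi\big),\qquad\Lambda:=CC_1t_0^{2\beta-1}.
\]
Since $2\beta<1$, we have $\psi_t\geq Ct^{2\beta-1}(\Delta\psi)^+$ in the cylinder $\{x_1\geq0,\ r_0/2\leq r\leq2C\}\times[t_0,1]$. On its bottom $w=0\leq\psi$, and on its lateral boundary $w\leq SG=\psi$. By (ii), $w-\psi-\delta(t-t_0)$ cannot have a positive maximum in the cylinder for any $\delta>0$. Hence $w\leq\psi$ there, and \eqref{improve} follows.
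\end{proof}

\subsection{Barriers with slowly varying weights}\label{calc}

In this subsection all constants, including those in the symbol $O$, depend only on $m$. Let $1/N\leq\eta\leq1$. We call $\rho\in C^\infty(\R^N\setminus\{0\})$ an \emph{$\eta$-weight} if
\[
\inf\rho>0,\qquad r|\nabla\rho|\leq\eta N\rho,\qquad r^2|\Delta\rho|\leq\eta N^2\rho .
\]
Sums of $\eta$-weights are $\eta$-weights. With $n:=N+1+\frac2{m-1}$, we associate to $\rho$ the functions
\begin{equation}\label{xi}
q:=r^{1-N}\rho,\qquad \xi:=(N^{2m}t)^{\frac1{m-1}}\,r^{-n}\rho,\qquad\text{so that}\qquad
\frac qt=\xi^{1-m}\Big(\frac{N^2q}{r^2}\Big)^m .
\end{equation}
For both $f=q$ and $f=\xi$ we have
\begin{equation}\label{logs}
\frac rN\nabla\log f=-\frac xr+O(\eta),\qquad\frac{r^2}{N^2}\Delta\log f=-1+O(\eta).
\end{equation}
In particular, $\Delta q=O(\eta)N^2q/r^2$. For a function $\Gamma(\xi)$, a dot denotes the derivative $\xi\,d/d\xi$. If $V(x)>0$ satisfies $r^2N^{-2}\,\nabla\log V\cdot\nabla\log\xi=1+O(\eta)$, as do $V=q$ and $V=r^{-N}$, then \eqref{logs} gives
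\begin{equation}\label{lap}
\Delta\big(V\Gamma(\xi)\big)=\Gamma\,\Delta V+\frac{N^2V}{r^2}\Big[(1+O(\eta))\ddot\Gamma+(1+O(\eta))\dot\Gamma\Big].
\end{equation}
By \eqref{xi}, the function $q\Gamma(\xi)$ is a supersolution of \eqref{dual} exactly where
\begin{equation}\label{super}
\frac{\xi^{1-m}\dot\Gamma}{m-1}\geq\phi(\mathcal M),\qquad
\mathcal M:=\frac{r^2\Delta(q\Gamma)}{N^2q}=\ddot\Gamma+\dot\Gamma+O(\eta)\big(|\Gamma|+|\dot\Gamma|+|\ddot\Gamma|\big).
\end{equation}
Barriers which tend to infinity at the origin are given the value $+\infty$ there.

\begin{lemma}\label{support}
There is $\xi_0=\xi_0(m)>0$ with the following property. Let $u$ be a solution and let $\rho$ be a $1$-weight. Assume that $|h|\leq2q$ for $t\geq1$ and that $\xi(\cdot,1)>2\xi_0$ on the support of $u(\cdot,1)$. Then $h=h^0$ and $u=0$ where $\xi<\xi_0$.
\end{lemma}

\begin{proof}
Fix $k\geq3$ with $(k-2)m\geq k-1$. Let $y:=(\xi/\xi_0-1)^+$ and $\Gamma:=4y^k$. We apply Lemma~\ref{comp} to $w=\pm(h-h^0)$ and $\psi=q\Gamma$. Since $w\leq4q$, a point with $w>\psi$ satisfies $\xi<2\xi_0$. It thus lies outside the support of $u(\cdot,1)$, and $w_t=\phi(\Delta w)$ there. Moreover $y<1$, $\dot\Gamma\geq y^{k-1}$, and $|\mathcal M|\leq Cy^{k-2}$ with $C$ independent of $\xi_0$. Hence \eqref{super} holds if $(2\xi_0)^{1-m}\geq(m-1)C^m$. We conclude that $|h-h^0|\leq q\Gamma$, which proves the claim.
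\end{proof}

\subsection{Decay of solutions}

\begin{lemma}\label{decay}
Under $(U_0)$, the solution of \eqref{pme} is admissible on $[1,\infty)$.
\end{lemma}

\begin{proof}
For a function $g$ on $\R^N$, write $F[g]:=-\Delta g$ and $\Phi[g]:=(N-1)g+x\cdot\nabla g$. We first construct a smooth $g$, comparable to $(1+r)^{1-N}$, with
\begin{equation}\label{profile}
\phi(F[g])>\Phi[g]\qquad\text{in }\R^N .
\end{equation}
Note that $\phi(s)\geq s$ if $s\geq1$ or $-1\leq s\leq0$. For the Gaussian $g_0:=e^{(N-1-r^2)/2}$ we have $F[g_0]=(N-r^2)g_0$ and $\Phi[g_0]=F[g_0]-g_0$. If $r^2\leq N-1$, then $F[g_0]\geq1$. If $N-1<r^2\leq N$, then $\Phi[g_0]<0\leq F[g_0]$. If $r^2>N$, then $-\frac12<-2e^{-3/2}\leq F[g_0]<0$. In all three cases $g_0$ satisfies \eqref{profile}.

Let $g_1$ be smooth and positive, with $g_1=r^{1-N}+r^{-N}$ for $r\geq1$. For $r\geq N+1$,
\[
0>F[g_1]=-(N-1)r^{-N-1}-2Nr^{-N-2}>-r^{-N}=\Phi[g_1].
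\]
Let $g:=g_0+\delta g_1$ with $\delta>0$ small. Then \eqref{profile} holds for $r\leq N+1$ by continuity. For $r\geq N+1$ it holds because $-1<F[g]<0$ and $F[g]>\Phi[g]$.

By \eqref{profile}, for every $\Lambda>0$ the function
\[
\psi:=\Lambda\,\ell(t)^{1-N}g\big(x/\ell(t)\big),\qquad\ell(t):=\big(1+\kappa\Lambda^{m-1}(t-1)\big)^\beta,
\]
is a supersolution of \eqref{dual}. By \eqref{far}, $|h^0|\leq\Lambda g$ if $\Lambda$ is large, so Lemma~\ref{comp} gives $|h|\leq\psi\leq Cr^{1-N}$. Lemma~\ref{support}, with $\rho$ a large constant, now shows that $u=0$ for $r\geq At^\beta$. The bound $|u|\leq At^{-\alpha}$ follows from (a) and (b), since $1-2\beta=(m-1)\alpha$.
\end{proof}

By Lemma~\ref{decay} and (c), every sequence $\lambda_k\to\infty$ has a subsequence along which
\begin{equation}\label{compact}
u_{\lambda_k}\to U\quad\text{locally uniformly in }\R^N\times(0,\infty),\qquad\text{with }U\in\cS_p .
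\end{equation}

\section{Symmetry results}\label{sym}

\begin{proof}[Proof of Theorem~\ref{order}]
We may assume that $e=e_1$. Let $Z:=H_1-H_2$ and $G:=x_1r^{-N}$. By \eqref{Hbounds} and \eqref{lin}, there are $b\geq0$ and $C>0$ such that, in $\Sigma_1\times(0,\infty)$,
\[
Z_t=a\Delta Z,\qquad0\leq a\leq Ct^{2\beta-1},\qquad|Z|\leq Cx_1t^{-N\beta},\qquad Z=bG\ \text{ if }r\geq Ct^\beta .
\]
In view of \eqref{touch}, Lemma~\ref{liouville} applies to $(-Z)^+$ and to $(Z-bG)^+$. Therefore
\begin{equation}\label{sandwich}
0\leq Z\leq bG .
\end{equation}

Since $Z_t=\phi(U_2)-\phi(U_1)$, it remains to show that $Z$ is nonincreasing in time. Consider
\[
w(x,t):=\sup_{s\geq t}Z(x,s)-Z(x,t)\geq0 .
\]
This function is continuous and bounded by $2Cx_1t^{-N\beta}$. By \eqref{sandwich}, it vanishes for $r\geq Ct^\beta$.

Let $\varphi$ touch $w$ from above at a point $(x_0,t_0)$ where $w>0$. Since $Z\geq0$ and $Z(x_0,s)\to0$ as $s\to\infty$, the supremum is attained at some $s_0>t_0$. Then $Z_t(x_0,s_0)=0$. As $\phi$ is injective, $U_1=U_2$ at $(x_0,s_0)$, that is, $\Delta Z(x_0,s_0)=0$. The function $Z(x,s_0)-Z(x,t)$ lies below $w$ for $t\leq s_0$ and agrees with $w$ at $(x_0,t_0)$, so $\varphi$ touches it from above too. By \eqref{touch}, at $(x_0,t_0)$ we have $-\Delta Z\leq\Delta\varphi$ and
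\[
\varphi_t\leq-Z_t=-a\Delta Z\leq a\,(\Delta\varphi)^+ .
\]
Lemma~\ref{liouville} gives $w\equiv0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Compactness follows from Lemma~\ref{decay} and (c). By \eqref{compact}, every $F\in\omega(u)$ equals $U(\cdot,1)$ for some $U\in\cS_p$. Let $x\neq x'$ satisfy $|x|=|x'|$ and $p\cdot x\geq p\cdot x'$, and let $e:=(x-x')/|x-x'|$. Then $x\in\Sigma(e)$, $x'=\sigma_e(x)$, and $p\cdot e\geq0$. The solution $U\circ\sigma_e$ has moment $p-2(p\cdot e)e$, and its potential agrees with that of $U$ on $\partial\Sigma(e)$. Theorem~\ref{order} yields $F(x)\geq F(x')$.
\end{proof}

We also recover the properties of the dipole solution of \cite{HV} which are needed below. The last one is the B\'enilan--Crandall inequality \cite{BC}.

\begin{coro}\label{dipole}
Let $p=|p|e_1\neq0$. Exactly one element $D_p$ of $\cS_p$ is odd in $x_1$, and it is invariant under \eqref{scaling}. In $\Sigma_1\times(0,\infty)$, its potential satisfies $0\leq H\leq P$, we have $D_p\geq0$, and $t\,D_p^{m-1}$ is nondecreasing in $t$.
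\end{coro}

\begin{proof}
Existence follows from \eqref{compact} with $u_0$ odd in $x_1$. The potential of an odd solution vanishes on $\partial\Sigma_1$, so Theorem~\ref{order} gives uniqueness, and uniqueness gives self-similarity. The choice $U_1=D_p$, $U_2=0$ in Theorem~\ref{order} and in \eqref{sandwich} shows that $D_p\geq0$ and $0\leq H\leq P$. The choice $U_1=\Lambda D_p(x,\Lambda^{m-1}t)$, $U_2=D_p$ with $\Lambda>1$ gives the monotonicity.
\end{proof}

\section{Convergence in high dimensions}\label{high}

After a rotation and a change $u\mapsto\Lambda u(x,\Lambda^{m-1}t)$, we may assume that $P=x_1r^{-N}$. We write $D:=D_p$ and denote its potential by $H$. Given $K\geq2$ and $N\geq K^4$, let
\begin{equation}\label{weight}
\eps:=\frac KN,\qquad z:=\frac{x_1}{r},\qquad\rho_*:=\sqrt{z^2+\eps^2},\qquad\zeta:=\frac{|z|}{\rho_*},\qquad\mu:=\frac{m-1}m .
\end{equation}
For a function $f(z)$ one has $r^2|\nabla f|^2=(1-z^2)(f')^2$ and $r^2\Delta f=(1-z^2)f''-(N-1)zf'$. Since $|\rho_*'|\leq1$, $0\leq\rho_*''\leq\eps^{-2}\rho_*$ and $0\leq z\rho_*'\leq\rho_*$, the function $\rho_*$ is a $\frac1K$-weight. So is $1/r$.

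The parameters are chosen in the following order: $K$ is large depending on $m$, and then $N$ is large depending on $m$ and $K$. The constants in the symbol $O$ still depend only on $m$.

\subsection{Location of the support}

\begin{lemma}\label{upper}
There is $\eta_0=\eta_0(m)>0$ with the following property. If $1/N\leq\eta\leq\eta_0$, $\rho$ is an $\eta$-weight, and $u$ is a solution with $|h^0|\leq q$, then $|h|\leq2q$ for all $t\geq1$.
\end{lemma}

\begin{proof}
In this proof $\xi$ is evaluated at time $t-1$. Let
\[
\Gamma_1:=1+\delta\xi^{m-1},\qquad\Gamma_2:=(\xi_1/\xi)^{1/2},\qquad\Gamma:=\min\{\Gamma_1,\Gamma_2\},
\]
where $(\xi_1/2)^{m-1}=8^m/(2(m-1))$ and $0<\delta\leq\xi_1^{1-m}$. Then $\Gamma\leq2$, and $\Gamma=1$ at $t=1$. If $\eta_0$ is small, then $n/2<N-1$, so $q\Gamma\to\infty$ at the origin. By Lemma~\ref{comp}, it suffices to check \eqref{super} for the branch that attains the minimum.

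If $\Gamma=\Gamma_2$, then $\xi\geq\xi_1/4$, hence $\xi\Gamma_2\geq\xi_1/2$. Also $\mathcal M=(-\frac14+O(\eta))\Gamma_2\leq-\Gamma_2/8$. Thus \eqref{super} follows from $(\xi\Gamma_2)^{m-1}\geq8^m/(2(m-1))$.

If $\Gamma=\Gamma_1$, then $\xi\leq\xi_1$. The left-hand side of \eqref{super} equals $\delta$, while $|\mathcal M|\leq C(m)(\delta+\eta)$. Since $m>1$, the inequality holds if $\delta$ is small and $\eta_0\leq\delta$.
\end{proof}

From now on $q$ and $\xi$ are the functions associated with $\rho_*$. Thus $|P|=\zeta q$, and $\xi$ is invariant under $(x,t)\mapsto(\lambda x,\lambda^\kappa t)$. We set $\xi_*:=\xi_0/2$ and assume that $K\geq1/\eta_0$. The point of the next statement is that $\xi_*$ depends neither on $N$ nor on the solution.

\begin{coro}\label{outer}
Let $u$ be admissible on $[1,\infty)$ with moment $p$. There are $B,t_1\geq1$, depending on $u$ only through the constant $A$ in $(S_1)$, such that
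\[
|h-P|\leq Br^{-N}\qquad\text{where }\xi\leq\xi_*\text{ and }t\geq t_1 .
\]
\end{coro}

\begin{proof}
Take $B$ as in \eqref{far}, and let $\tilde q,\tilde\xi$ be associated with the $\frac1K$-weight $\rho_*+B/r$. Then $|h^0|\leq\tilde q$, so $|h|\leq2\tilde q$ by Lemma~\ref{upper}. If $B$ is large enough, then $\tilde\xi(\cdot,1)>2\xi_0$ for $r\leq A$, and Lemma~\ref{support} gives $h=h^0$ where $\tilde\xi<\xi_0$. For large $t$, the condition $\xi\leq\xi_*$ forces $B/r<\eps\leq\rho_*$, and therefore $\tilde\xi<2\xi\leq\xi_0$.
\end{proof}

\subsection{Nondegeneracy of the dipole}

\begin{prop}\label{lower}
There is $c=c(m)>0$ with the following property. For every large $K$ there is $\Xi=\Xi(m,K)\geq\xi_*$ such that, for all large $N$,
\[
\frac{N^2t}{r^2}\,|D|^{m-1}\geq cK\zeta^\mu\qquad\text{where }\xi\geq\Xi .
\]
\end{prop}

\begin{proof}
Since $D$ is odd, we may work in $\Sigma_1$. We bound $H$ from below at one level of $\xi$ and from above at a later level.

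\emph{Step 1: a lower bound for $H$.} The function $P$ is harmonic, and
\[
r^2\nabla\log P\cdot\nabla\log\xi=(N-1)n+(1-z^2)\rho_*^{-2}=N^2(1+O(1/K)).
\]
So \eqref{lap} applies with $V=P$. For $k\in(0,\frac14]$, define $\xi_3$ by $(1+\xi_3)^k=k^{-1/\mu}$, and let
\[
\Gamma:=\delta\big[(1+\xi)^{k-1}-(1+\xi_3)^{k-1}\big]^+,\qquad\psi:=P\,\Gamma(\xi),
\]
where $\delta=\delta(m)\in(0,1]$ satisfies $(m-1)4^m\delta^{m-1}\leq1$. For $\xi<\xi_3$,
\[
\dot\Gamma<0,\qquad\xi|\dot\Gamma|\leq\delta(1+\xi)^k,\qquad|\ddot\Gamma|\leq|\dot\Gamma|,\qquad
\ddot\Gamma+\dot\Gamma=\frac{2+k\xi}{1+\xi}\,\dot\Gamma .
\]
The error terms in the bracket in \eqref{lap} are therefore at most $C_0|\dot\Gamma|/K$, with $C_0=C_0(m)$. We fix $k:=C_0/K$. Then $\mathcal M:=r^2\Delta\psi/(N^2P)$ satisfies $|\mathcal M|\leq4\max\{(1+\xi)^{-1},k\}|\dot\Gamma|$, and so
\[
\frac{(m-1)|\mathcal M|^m}{\xi^{1-m}|\dot\Gamma|}\leq(1+\xi)^{k(m-1)}\max\big\{(1+\xi)^{-m},k^m\big\}\leq1\qquad\text{for }\xi<\xi_3 .
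\]
By \eqref{xi} and $\zeta\leq1$, in this region
\[
\psi_t=-\zeta\Big(\frac{N^2q}{r^2}\Big)^m\frac{\xi^{1-m}|\dot\Gamma|}{m-1}
\leq-\zeta^m\Big(\frac{N^2q}{r^2}\Big)^m|\mathcal M|^m\leq\phi(\Delta\psi).
\]

Let $w:=(\psi-H)^+$. Since $H\geq0$ and $\Gamma\leq1$, it follows from \eqref{Hbounds} that $rt^{-\beta}$ stays in a compact subset of $(0,\infty)$ on the set $\{w>0\}$. On this set $w\leq Cx_1t^{-N\beta}$ and $|\Delta\psi|+|\Delta H|\leq Ct^{-\alpha}$, where $C$ may depend on $N$. Hence
\[
w_t\leq\phi(\Delta\psi)-\phi(\Delta H)\leq Ct^{2\beta-1}(\Delta w)^+\qquad\text{on }\{w>0\},
\]
and Lemma~\ref{liouville} gives $H\geq P\,\Gamma(\xi)$.

Define $\xi_2$ by $1+\xi_2=(1+\xi_3)/4$. Since $1+\xi_3\geq k^{-1/k}\geq8$ and $4^{1-k}\geq2$, we have $\xi_2\geq(1+\xi_3)/8$ and $\Gamma(\xi_2)\geq\delta(1+\xi_3)^{k-1}$. Consequently,
\begin{equation}\label{gain}
\xi_2\,\Gamma(\xi_2)\geq\frac\delta8\,k^{-1/\mu}.
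\end{equation}

\emph{Step 2: an upper bound for $H$.} Let $\vartheta(z):=\sqrt{z+\eps}-\sqrt\eps$, so that $\zeta/3\leq\vartheta/\sqrt{\rho_*}\leq\zeta$. For $L>0$, we now set
\[
\psi:=L\,q\,\xi^{-1/2}\frac{\vartheta(z)}{\sqrt{\rho_*}},\qquad\text{so that}\qquad\frac L3P\xi^{-1/2}\leq\psi\leq LP\xi^{-1/2}.
\]
For fixed $t$, the function $\psi$ is a multiple of $r^j\vartheta(z)$ with $j=1-N+n/2$, and $j(j+N-2)\leq-N^2/8$ if $N$ is large. As $\vartheta$ is increasing and concave,
\[
-r^2\Delta\psi\geq Lq\,\xi^{-1/2}\,\frac{N^2\vartheta/8+(1-z^2)|\vartheta''|}{\sqrt{\rho_*}}\geq\frac{N^2}{40K^2}\,Lq\,\xi^{-1/2}.
\]
In the last step we used the first summand for $z\geq\eps$ and the second for $z\leq\eps$. On the other hand, $-\psi_t\leq Lq\,\xi^{-1/2}/(2(m-1)t)$. By \eqref{xi}, $\psi$ is a supersolution of \eqref{dual} wherever
\[
\big(L\xi^{1/2}\big)^{m-1}\geq\frac{(40K^2)^m}{2(m-1)} .
\]
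We fix $L=L(m,K)$ such that this holds for $\xi\geq L^2/9$.

Since $H\leq P$, the function $w:=(H-\psi)^+$ vanishes for $\xi\leq L^2/9$. It also vanishes where $rt^{-\beta}$ is small, because $H/x_1$ is bounded for fixed $t$ while $\psi/x_1\to\infty$ at the origin. As in Step 1, Lemma~\ref{liouville} applies, and we obtain $H\leq LP\xi^{-1/2}$.

\emph{Step 3: conclusion.} Choose $\Xi>\max\{\xi_2,\xi_*\}$ with $L\,\Xi^{-1/2}\leq\Gamma(\xi_2)/2$. This choice depends only on $m$ and $K$. Let $\xi(x,t)\geq\Xi$, and let $s<t$ be the time with $\xi(x,s)=\xi_2$. By Steps 1 and 2, \eqref{dual}, and the monotonicity in Corollary~\ref{dipole},
\[
\tfrac12\zeta q\,\Gamma(\xi_2)\leq H(x,s)-H(x,t)=\int_s^tD(x,\tau)^m\,d\tau
\leq(m-1)\,s^{-\frac1{m-1}}\big(tD(x,t)^{m-1}\big)^{1/\mu}.
\]
Since $\xi_2=q\,s^{1/(m-1)}(N^2/r^2)^{1/\mu}$, this reads
\[
\Big(\frac{N^2t}{r^2}D^{m-1}\Big)^{1/\mu}\geq\frac{\zeta\,\xi_2\,\Gamma(\xi_2)}{2(m-1)} .
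\]
The claim follows from \eqref{gain} and $k=C_0/K$.
\end{proof}

\subsection{Comparison with the dipole}

\begin{prop}\label{main}
There is $N_0=N_0(m)$ with the following property. If $N\geq N_0$ and $u$ is admissible on $[1,\infty)$ with moment $p$, then
\begin{equation}\label{potest}
|h(x,t)-H(x,t)|\leq C\,r^{-N}\qquad\text{for }x\neq0\text{ and }t\geq t_1,
\end{equation}
where $C$ and $t_1$ depend on $u$ only through the constant $A$ in $(S_1)$.
\end{prop}

\begin{proof}
By \eqref{lin}, $Z:=h-H$ solves $Z_t=a\Delta Z$ with $a\geq\frac12|D|^{m-1}$. Corollary~\ref{outer}, applied to $u$ and to $D$, gives $B$ and $t_1$ such that
\begin{equation}\label{outside}
|Z|\leq2Br^{-N}\qquad\text{where }\xi\leq\xi_*\text{ and }t\geq t_1 .
\end{equation}

Fix an even function $\chi\geq0$ in $C^1(\R)$, supported in $[-1,1]$ and smooth away from $0$, such that
\[
\chi''(y)\leq\tfrac14\quad\text{for }y\neq0,\qquad\chi''(y)=-c_1|y|^{-\mu}\quad\text{for }0<|y|\leq\tfrac12,
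\]
with $c_1=c_1(m)>0$. A small multiple of a cut-off of $1-|y|^{2-\mu}$ has these properties. With $\nu:=K^{-3}$ and $y:=z/\eps$, let
\[
\psi_1:=r^{-N}\max\Big\{1,\,2-\Big(\frac{\xi_*}{\xi}\Big)^2\Big\},\qquad
\psi_2:=2r^{-N}\Big(\frac\Xi\xi\,e^{K^2\chi(y)}\Big)^\nu,\qquad\psi:=\min\{\psi_1,\psi_2\}.
\]
Then $\psi\leq2r^{-N}$, and $\psi=r^{-N}$ for $\xi\leq\xi_*$. Also $\psi\to\infty$ at the origin, since $\nu n<N$ for large $N$. We can thus choose $\Lambda\geq2B$, depending on $u$ only through $A$, with $|Z|\leq\Lambda\psi$ at time $t_1$. We apply Lemma~\ref{comp} to $\pm Z$ and $\Lambda\psi$. By \eqref{outside}, only points with $\xi>\xi_*$ have to be considered.

\emph{Case 1: $\psi_2<\psi_1$.} Then $\xi>\Xi$. The function $\psi_2$ is a multiple of $r^{-N}e^{-\nu g}$ with $g:=\log\xi-K^2\chi(y)$. Since $\Delta r^{-N}=2Nr^{-N-2}$, for $x_1\neq0$ we have
\[
\frac{\Delta\psi_2}{\psi_2}=\frac{2N}{r^2}-\nu\Big(\Delta g-\frac{2N}{r}\partial_rg\Big)+\nu^2|\nabla g|^2 .
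\]
By \eqref{logs} and \eqref{weight},
\[
\frac{r^2}{N^2}\Big(\Delta g-\frac{2N}r\partial_rg\Big)=1-(1-z^2)\chi''(y)+O\Big(\frac1K+\frac{K^2}N\Big),\qquad
\frac{r^2}{N^2}|\nabla g|^2=O(K^2).
\]
Recall that $N\geq K^4$ and $\zeta=|y|/\sqrt{1+y^2}$. For large $K$ it follows that
\begin{equation}\label{cusp}
\frac{r^2}{N^2}\,\frac{\Delta\psi_2}{\psi_2}=-\nu\Big(1-(1-z^2)\chi''(y)+O\Big(\frac1K\Big)\Big)\leq-c_2\,\nu\,\zeta^{-\mu},
\end{equation}
with $c_2=c_2(m)>0$. Proposition~\ref{lower} now gives
\[
a\,\Delta\psi_2\leq-\frac{c\,c_2K\nu}{2t}\,\psi_2\leq-\frac{\nu}{(m-1)t}\,\psi_2=\partial_t\psi_2 ,
\]
provided that $c\,c_2(m-1)K\geq2$. At this point we fix $K=K(m)$. Alternative (i) of Lemma~\ref{comp} then holds for $x_1\neq0$.

Near a point $x\neq0$ with $x_1=0$, the function $\psi_2(\cdot,t)$ belongs to $C^1\cap W^{2,1}$, because $\mu<1$. By \eqref{cusp}, its Laplacian tends to $-\infty$ there, whereas $\Delta Z$ is bounded. So alternative (ii) holds at such points.

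\emph{Case 2: $\psi_1\leq\psi_2$.} Then $\psi_2\geq r^{-N}$, and therefore
\[
\xi\leq\Xi':=2^{1/\nu}e^{K^2\max\chi}\,\Xi .
\]
The number $\Xi'$ does not depend on $N$. By \eqref{lap} with $V=r^{-N}$, and since $K$ is large,
\[
\frac{r^{N+2}}{N^2}\Delta\psi_1\leq\frac4N-\Big(2+O\Big(\frac1K\Big)\Big)\Big(\frac{\xi_*}\xi\Big)^2\leq\frac4N-\Big(\frac{\xi_*}{\Xi'}\Big)^2 .
\]
This is nonpositive if $N\geq4(\Xi'/\xi_*)^2$. Then $\partial_t\psi_1\geq0\geq a\Delta\psi_1$, and alternative (i) holds.

Lemma~\ref{comp} yields $|Z|\leq\Lambda\psi\leq2\Lambda r^{-N}$ for $t\geq t_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Lemma~\ref{decay}, Proposition~\ref{main} applies, and it suffices to consider $t\geq\max\{t_1,2\}$. Let $\lambda:=t^\beta$ and $W:=u_\lambda(\cdot,1)-D(\cdot,1)$. We have to estimate $\|W\|_{L^\infty(\R^N)}$. By (c), $W$ is bounded in $C^\theta(\R^N)$ independently of $\lambda$, for some $\theta=\theta(m,N)>0$. By \eqref{potest} and scaling, $|E*W|\leq C\lambda^{-1}r^{-N}$.

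Let $x\in\R^N$ and $s\in(0,1]$. Choose $x'$ with $|x-x'|\leq2s$ and $|x'|\geq2s$, and test the equation $-\Delta(E*W)=W$ with a mollifier supported in $B_s(x')$. This gives
\[
|W(x)|\leq Cs^\theta+C\lambda^{-1}s^{-N-2}.
\]
The choice $s=\lambda^{-1/(N+2+\theta)}$ proves the theorem with $\gamma=\beta\theta/(N+2+\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unique}]
Let $U\in\cS_p$. All the rescalings $U_\lambda$ are admissible on $[1,\infty)$ with the same constant $A$. Applying Proposition~\ref{main} to $U_\lambda$ and scaling back, we obtain
\[
|E*U-H|\leq C\lambda\,r^{-N}\qquad\text{for }t\geq\lambda^\kappa t_1 .
\]
Letting $\lambda\to0$, we conclude that $E*U=H$, and hence $U=D$.
\end{proof}

\section{An example}\label{ex}

A translated dipole shows that \eqref{potest} is sharp and that the convergence in Theorem~\ref{thm1} is not faster than algebraic. With the normalization of Section~\ref{high}, let $u(x,t):=D(x-e_1,t+1)$. This solution satisfies $(U_0)$ and $(U_1)$ with the same moment $p$ as $D$. For large $r$ we have $h-H=P(x-e_1)-P(x)$, which is of exact order $r^{-N}$ along the $x_1$-axis. Furthermore, since $D$ is odd in $x_1$,
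\[
\int_{\R^N}\big(u(x,t)-D(x,t)\big)\,x_1^2\,dx=2|p|\qquad\text{for all }t>0 .
\]
For $t\geq1$, both supports lie in a ball of radius $Ct^\beta$, and so $t^\alpha\|u(\cdot,t)-D(\cdot,t)\|_{L^\infty(\R^N)}\geq c\,t^{-\beta}$. Hence any admissible exponent in Theorem~\ref{thm1} satisfies $\gamma\leq\beta$.

\end{document}
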